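\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
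\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Betti numbers of Uhlenbeck and Gieseker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a complex projective surface with a polarization $H$ such that $H\cdot K_S<0$. We determine the intersection cohomology of the Uhlenbeck compactifications of moduli spaces of stable bundles on $S$ in terms of that of Gieseker moduli spaces, and hence, for rational surfaces, in terms of Donaldson--Thomas invariants. The rank and Chern classes are arbitrary, and $H$ may lie on a wall. This removes the coprimality assumption from a theorem of Baranovsky on these surfaces and covers $SU(r)$ instantons. We also prove that the Hodge numbers of the moduli stacks of slope semistable sheaves are nondecreasing in the second Chern class. In the coprime case, so are those of the moduli spaces.
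\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a smooth connected projective surface over $\bC$ and let $H$ be an ample divisor. Unless stated otherwise, we assume that
\begin{equation}\label{A}
H\cdot K_S<0.
\end{equation}
This holds for every polarization of a del Pezzo or Hirzebruch surface. Fix a rank $r\ge2$ and a line bundle $Q$. The $\mu_H$-stable vector bundles of rank $r$, determinant $Q$ and second Chern class $n$ form a smooth variety. Let $U_n$ be its Uhlenbeck compactification (see \S\ref{sec:uhl}). This projective variety has two sources of singularities: curvature can concentrate at points, and a connection can become reducible.

The problem we consider is to find the intersection Poincar\'e polynomial
$$\IP(U_n)=\sum_i\dim\IH^i(U_n)(-y)^i.$$
Baranovsky \cite{Bar} expressed it through the Betti numbers of Gieseker moduli spaces when $r$ and $c_1(Q)\cdot H$ are coprime. In that case there are no reducible connections, and the Gieseker space is a semismall resolution of $U_n$. For framed bundles on the plane, where stabilizers do not occur either, see \cite{BFG}. These results do not cover $SU(r)$ instantons on a compact surface, that is, the case $Q=\cO_S$. There the Gieseker space is itself singular in general, and the two kinds of singularities of $U_n$ meet.

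To state the answer, put
$$H'=H+\varepsilon K_S,$$
where $\varepsilon>0$ is rational and sufficiently small in terms of $n$. Let $M_n$ be the closure of the stable locus in the moduli space of Gieseker $H'$-semistable sheaves with invariants $(r,Q,n)$. If $H$ is generic, or proportional to $K_S$, one can take $H$ in place of $H'$. An empty space has $\IP=0$.

\begin{theorem}\label{thm1}
For all $r\ge2$, all $Q$ and all $H$ satisfying \eqref{A},
$$\sum_n\IP(U_n)t^n=\sum_n\IP(M_n)t^n\cdot
\prod_{k\ge1}\prod_{i=0}^4\big(1-y^{2rk-2+i}t^k\big)^{(-1)^ib_i(S)}.$$
\end{theorem}

On a rational surface, the polynomials $\IP(M_n)$ are Donaldson--Thomas invariants, by Manschot--Mozgovoy \cite{MM} and Meinhardt \cite{Mei}. They can thus be computed from the virtual Poincar\'e series of moduli stacks, and Theorem \ref{thm1} turns such computations into intersection Betti numbers of $U_n$.

Theorem \ref{thm1} follows from a statement about Hodge structures, together with G\"ottsche's formula \cite{Got} for the Hilbert schemes of points $S^{[\ell]}$.

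\begin{theorem}\label{thm2}
Under the same assumptions, there are isomorphisms of rational Hodge structures
$$\IH^i(M_n)\simeq\bigoplus_{\ell\ge0}\ \bigoplus_{a+b=i-2(r-1)\ell}
\IH^a(U_{n-\ell})\otimes H^b(S^{[\ell]})\big(-(r-1)\ell\big).$$
\end{theorem}

Thus the strata of reducible connections contribute no summands, even when $H$ lies on a wall. In that case it matters that $H$ is perturbed in the direction of $K_S$.

Our second topic is the dependence on $n$ in a fixed cohomological degree. By G\"ottsche's formula, $b_i(S^{[n]})$ is nondecreasing in $n$ and eventually constant. Coskun and Woolf \cite{CW} conjectured that stabilization persists in higher rank, and proved it for rational surfaces satisfying \eqref{A} in the absence of strictly semistable sheaves. Monotonicity can fail on other surfaces: moduli spaces may have many connected components for small $n$ \cite{CHK}, whereas they are irreducible for large $n$ \cite[Chapter 9]{HL}. We show that it holds under \eqref{A}.

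Let $\fN_n$ be the stack of $\mu_H$-semistable torsion free sheaves of rank $r$ with Chern classes $c_1(Q)$ and $n$. Here the determinant is allowed to vary. Let $\overline\fN_n$ be its rigidification by scalar automorphisms.

\begin{theorem}\label{thm3}
Assume \eqref{A}. For all $i$ and $n$ there is a surjection of pure Hodge structures
$$H^i(\overline\fN_{n+1},\bQ)\longrightarrow H^i(\overline\fN_n,\bQ).$$
In particular, if $r$ and $c_1(Q)\cdot H$ are coprime, then every Betti number and every Hodge number of the moduli space of stable sheaves with invariants $(r,c_1(Q),n)$ is a nondecreasing function of $n$.
\end{theorem}

Both proofs use smooth projective moduli spaces of sheaves with a section. For Theorem \ref{thm2} we bound the fibres of the map from such a space to the Uhlenbeck space. This is a version of the virtual smallness argument that Meinhardt and Reineke \cite{MR} introduced for quivers, and that was applied to Gieseker spaces in \cite{MM}. For Theorem \ref{thm3} we show that the cohomology is tautological, by the diagonal method of Ellingsrud--Str{\o}mme and Beauville \cite{ES,Bea}. We then observe that elementary modification at a fixed point, an algebraic analogue of Taubes' gluing map \cite{Tau}, acts unitriangularly on tautological classes.

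Section \ref{prelim} collects the facts that we use. Theorem \ref{thm2} is proved in Section \ref{main} and Theorem \ref{thm3} in Section \ref{mono}. Section \ref{explicit} treats $SU(2)$ and $SU(3)$ instantons on Hirzebruch surfaces.

\section{Preliminaries}\label{prelim}
Cohomology has rational coefficients, and $q=h^1(\cO_S)$. For a torsion free sheaf $F\ne0$ we write
$$\mu(F)=\frac{c_1(F)\cdot H}{\rk F},\qquad \kappa(F)=\frac{c_1(F)\cdot K_S}{\rk F}.$$
The words slope and $\mu$-stability refer to $H$.

\subsection{The Euler form}
The Riemann--Roch theorem gives
\begin{equation}\label{skew}
\chi(F,G)-\chi(G,F)=\rk F\cdot\rk G\cdot\big(\kappa(F)-\kappa(G)\big).
\end{equation}
If $F$ has colength $\ell$ in a vector bundle $E$, then
\begin{equation}\label{colength}
\chi(F,F)=\chi(E,E)-2\ell\rk E.
\end{equation}
If $F$ and $G$ are $\mu$-semistable of equal slope, then \eqref{A} and Serre duality imply
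\begin{equation}\label{ext2}
\Ext^2(F,G)=\Hom(G,F\otimes K_S)^*=0.
\end{equation}
Hence the finite type quotient stack $\fN_n$ is smooth of dimension $-\chi_n$, where $\chi_n=\chi(F,F)$ for $F\in\fN_n$. Twisting by $\Pic^0(S)$ permutes the fibres of the determinant map transitively, so these fibres are smooth of codimension $q$. We put
$$d_n=1-\chi_n-q,\qquad\text{so that}\qquad d_n=d_{n-\ell}+2r\ell.$$

\subsection{Semistability}
The walls for fixed Chern classes are locally finite in the ample cone \cite[\S4.C]{HL}. We choose $\varepsilon$ so small that $H'$ is ample and that, for sheaves with invariants $(r,Q,n)$, $\mu_{H'}$-semistability implies $\mu$-semistability and $\mu$-stability implies $\mu_{H'}$-stability.

Let $\fM_n$ be the stack of Gieseker $H'$-semistable sheaves with these invariants. It is smooth of dimension $d_n-1$, so its moduli space is normal. Therefore $M_n$ is a union of connected components of this moduli space, each of dimension $d_n$. For $F\in\fM_n$ and $0\ne F'\subset F$ we have
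\begin{equation}\label{side}
\mu(F')=\mu(F)\quad\Longrightarrow\quad\kappa(F')\le\kappa(F).
\end{equation}

\subsection{Uhlenbeck spaces}\label{sec:uhl}
A $\mu$-semistable sheaf $F$ has a Jordan--H\"older filtration whose factors $F_1,\dots,F_k$ are torsion free and $\mu$-stable of slope $\mu(F)$. Put $E_j=F_j^{**}$ and let $Z_j$ be the zero-cycle of $E_j/F_j$. The pair
$$u(F)=\Big(\bigoplus_jE_j,\ \sum_jZ_j\Big)$$
does not depend on the filtration.

We use the following result, due to Li \cite{Li} in rank two and to Huybrechts and Lehn \cite[\S8.2, Theorem 8.2.11]{HL} in general. There is a projective scheme $N_n$ to which every flat family of $\mu$-semistable sheaves with invariants $(r,Q,n)$ has a classifying morphism. Two sheaves $F$ and $G$ have the same image if and only if $u(F)=u(G)$. We identify these image points with pairs $(E,Z)$. In particular there is a morphism
$$g:M_n\to N_n.$$
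By definition, $U_n\subset N_n$ is the closure of the locus of $\mu$-stable bundles. Normalizing $U_n$ does not change its intersection cohomology.

\subsection{Quot schemes}\label{sec:quot}
Let $E$ be a vector bundle and let $Z$ be an effective zero-cycle of degree $\ell$ supported at $s$ points. By \cite{Bar,EL}, the zero-dimensional quotients of $E$ with cycle $Z$ form an irreducible projective variety of dimension
\begin{equation}\label{quotdim}
\ell\rk E-s.
\end{equation}
For a partition $\lambda=(1^{a_1}2^{a_2}\cdots)$ put $s(\lambda)=\sum a_j$ and $S^\lambda=\prod_j\Sym^{a_j}S$. A point $z=(z_j)\in S^\lambda$ defines a cycle $[z]=\sum jz_j$ of degree $|\lambda|$. G\"ottsche and Soergel \cite{GS} proved that
\begin{equation}\label{GS}
H^b(S^{[\ell]})\simeq\bigoplus_{|\lambda|=\ell}H^{b-2(\ell-s(\lambda))}(S^\lambda)\big(s(\lambda)-\ell\big).
\end{equation}

\subsection{Framed moduli spaces}\label{sec:pairs}
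Choose $m$ so large that the sheaves $F(m)=F\otimes\cO(mH)$, for $F\in\fN_n$, are globally generated and have no higher cohomology. Put $\nu=h^0(F(m))$. The pairs $(F,\sigma)$ with $\sigma\in H^0(F(m))$ form a vector bundle of rank $\nu$ over $\fN_n$.

Fix a polarization, with Hilbert polynomial $P$, and a rational polynomial $\delta$ with positive leading coefficient. A pair with $F$ torsion free and $\sigma\ne0$ is $\delta$-stable if
$$\frac{P(F')+\epsilon(F')\delta}{\rk F'}<\frac{P(F)+\delta}{\rk F}$$
for all $0\ne F'\subsetneq F$. Here $\epsilon(F')=1$ if $\sigma$ is a section of $F'(m)$, and $\epsilon(F')=0$ otherwise. When $\delta$-semistability and $\delta$-stability agree, the stable pairs have a projective fine moduli space \cite{LP,Lin}. We need two cases.
\begin{enumerate}
\item Take the polarization $H'$ and a small positive constant $\delta$. A pair is stable if and only if $F$ is Gieseker semistable and $\sigma$ lies in no proper subsheaf with the same reduced Hilbert polynomial. Let $M_n^{\rm f}$ be the part of this moduli space lying over $M_n$. As in \cite[\S3.2]{MM}, it is smooth of dimension $d_n+\nu-1$. The projective morphism $\pi:M_n^{\rm f}\to M_n$ has fibres $\bP^{\nu-1}$ over the stable locus.
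\item Take the polarization $H$ and a linear $\delta$ with small leading coefficient. A pair is stable if and only if $F$ is $\mu$-semistable and $\sigma$ lies in no subsheaf of the same slope and smaller rank. This moduli space $Y_m$ is open in the above vector bundle over $\fN_n$. It is therefore smooth of dimension $\nu-\chi_n$.
\end{enumerate}

\subsection{Intersection complexes}
We write $\IC_X$ for the perverse intersection complex of an equidimensional variety $X$, so that $\IH^i(X)=H^{i-\dim X}(X,\IC_X)$. Finite birational morphisms preserve intersection complexes under direct image. We use the decomposition theorem \cite{BBD}, in Saito's form for Hodge modules \cite{Sai}: the direct image of $\IC_X$ under a projective morphism is self-dual up to a twist, and is a direct sum of shifted simple objects.

\section{The main result}\label{main}
\subsection{A dimension estimate}
The \emph{type} of a point $u=(\bigoplus_{j=1}^kE_j,Z)$ consists of the multiset of Chern characters $\ch E_j$ and the partition $\lambda$ formed by the multiplicities of $Z$. Saturated subsheaves of equal slope of the sheaves in $\fN_n$ form a bounded family, by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. So there are finitely many types. After stratifying the space of Jordan--H\"older filtrations, the double duals and the cycles vary algebraically. The points of a given type therefore form a constructible set $\Sigma\subset N_n$, which we call a stratum.

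The stable bundle $E_j$ depends on $1-\chi(E_j,E_j)$ parameters. Fixing the product of the determinants imposes $q$ conditions. With $s=s(\lambda)$ we get
\begin{equation}\label{dimSigma}
\dim\Sigma\le\sum_{j=1}^k\big(1-\chi(E_j,E_j)\big)-q+2s.
\end{equation}
Let $\fM_u\subset\fM_n$ be the closed substack of sheaves with $u(F)=u$.

\begin{proposition}\label{estimate}
If $u\in\Sigma$ has $k$ stable summands, counted with multiplicity, then
$$2\dim\fM_u+\dim\Sigma\le d_n-1-k.$$
\end{proposition}

\begin{proof}
Consider the stack of sheaves $F\in\fM_u$ equipped with a Jordan--H\"older filtration for $\mu$-stability. Call the factors $F_1,\dots,F_k$, starting with the subsheaf. This stack maps onto $\fM_u$ by a representable morphism, so it is enough to bound its dimension. There are finitely many ways to order the bundles $E_j=F_j^{**}$ and to write $Z=\sum Z_j$. Fix one that occurs. Let $r_j=\rk E_j$, and let $Z_j$ have degree $\ell_j$ and be supported at $s_j$ points. Then $\sum s_j\ge s$.

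By \eqref{quotdim}, the stack of possible $F_j$ has dimension $r_j\ell_j-s_j-1$. By \eqref{ext2}, the stack of filtered sheaves with given factors has dimension $-\sum_{i<j}\chi(F_j,F_i)$. Hence the dimension in question is at most
$$D=\sum_j(r_j\ell_j-s_j-1)-\sum_{i<j}\chi(F_j,F_i).$$
Expanding $\chi_n=\sum_{i,j}\chi(F_i,F_j)$ and using \eqref{skew}, we find
$$-2\sum_{i<j}\chi(F_j,F_i)=-\chi_n+\sum_j\chi(F_j,F_j)+A,
\qquad A=\sum_{i<j}r_ir_j\big(\kappa(F_i)-\kappa(F_j)\big).$$

We claim that $A\le0$. Put $a_i=r_i(\kappa(F_i)-\kappa(F))$ and $A_j=a_1+\dots+a_j$. Then $A_0=A_k=0$, and \eqref{side}, applied to the steps of the filtration, gives $A_j\le0$. Therefore
$$A=\sum_{i<j}(a_ir_j-a_jr_i)=\sum_jr_j(A_{j-1}+A_j)\le0.$$

By \eqref{colength} the terms $r_j\ell_j$ cancel in $2D$, and we obtain
$$2D\le-\chi_n+\sum_j\big(\chi(E_j,E_j)-2\big)-2s.$$
Adding \eqref{dimSigma} gives $2D+\dim\Sigma\le-\chi_n-q-k=d_n-1-k$.
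\end{proof}

\subsection{Supports}
Since $M_n$ is singular, a bound on the fibres of $g$ would not by itself control the complex
$$K=Rg_*\IC_{M_n}.$$
We use the framed space to turn Proposition \ref{estimate} into a bound on its stalks.

\begin{proposition}\label{stalk}
If $u\in\Sigma$ has $k$ stable summands, then
$$\cH^i(K)_u=0\qquad\text{for}\quad i>1-k-\dim\Sigma.$$
\end{proposition}

\begin{proof}
Apply the decomposition theorem to $\pi:M_n^{\rm f}\to M_n$. Over the stable locus $R^{2\nu-2}\pi_*\bQ$ is the constant sheaf of rank one. Hence $\IC_{M_n}[-d_n-2\nu+2]$ is a direct summand of $R\pi_*\bQ$. By proper base change, $\cH^i(K)_u$ is then a direct summand of
$$H^{i+d_n+2\nu-2}\big((g\pi)^{-1}(u)\big).$$
The projective scheme $(g\pi)^{-1}(u)$ is open in a vector bundle of rank $\nu$ over $\fM_u$. Its dimension is thus at most $\dim\fM_u+\nu$. The displayed group vanishes unless $i\le2\dim\fM_u+2-d_n$, and Proposition \ref{estimate} completes the proof.
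\end{proof}

Let $\Sigma_\lambda$ be the stratum with $k=1$ and partition $\lambda$. Its points are the pairs $(E,Z)$ in which $E$ is a $\mu$-stable bundle with $c_2(E)=n-|\lambda|$ and $Z$ has multiplicities $\lambda$.

\begin{lemma}\label{closure}
Put $\ell=|\lambda|$. The closure $\overline\Sigma_\lambda$ is empty or of pure dimension $d_{n-\ell}+2s(\lambda)$, and
$$\IH^*(\overline\Sigma_\lambda)\simeq\IH^*(U_{n-\ell})\otimes H^*(S^\lambda).$$
\end{lemma}

\begin{proof}
For $u=(E,Z)\in U_{n-\ell}$ and $z\in S^\lambda$ write $u+z=(E,Z+[z])$. Let
$$\Gamma^\circ\subset U_{n-\ell}\times S^\lambda\times N_n$$
be the set of triples $(u,z,u+z)$ in which $u=(E,0)$ with $E$ $\mu$-stable and the points of $z$ are distinct. It is the image of a finite type scheme parametrizing such $E$ and $z$ together with a quotient of $E$ with cycle $[z]$. Let $\Gamma$ be its closure.

We claim that every point of $\Gamma$ has the form $(u,z,u+z)$. Such a point is the limit of a point of $\Gamma^\circ$ over the fraction field of a discrete valuation ring. After extending the ring, we may assume that the latter point comes from a bundle and a quotient. By Langton's theorem \cite[\S2.B]{HL}, the bundle extends to a flat family $\cE$ of $\mu$-semistable sheaves. By properness of the Quot scheme, the quotient extends to a flat quotient of $\cE$. Its kernel $\cE'$ is flat. The special fibre $\cE'_0$ is a subsheaf of $\cE_0$ whose quotient has cycle $[z]$, where $z$ is the limit in $S^\lambda$. So $\cE'_0$ is $\mu$-semistable. Intersecting it with a Jordan--H\"older filtration of $\cE_0$ shows that $u(\cE'_0)=u(\cE_0)+z$. This proves the claim.

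It follows that the proper dominant map $\Gamma\to U_{n-\ell}\times S^\lambda$ is injective, hence finite and birational. The surjection $\Gamma\to\overline\Sigma_\lambda$ has finite fibres, because a cycle has finitely many subcycles, and it is bijective over $\Sigma_\lambda$. So it is also finite and birational. Since $S^\lambda$ is rationally smooth, the K\"unneth formula gives the result.
\end{proof}

\begin{theorem}\label{decomp}
There is an isomorphism of pure Hodge modules
$$Rg_*\IC_{M_n}\simeq\bigoplus_\lambda\IC_{\overline\Sigma_\lambda}\big(s(\lambda)-r|\lambda|\big).$$
\end{theorem}

\begin{proof}
By Proposition \ref{stalk}, the support of $\cH^i(K)$ has dimension at most $-i$. Since $K$ is self-dual, it is perverse. By the decomposition theorem it is semisimple.

Let $W$ be the support of a simple summand. Choose a stratum $\Sigma$ meeting $W$ in a dense subset, so that $\dim W\le\dim\Sigma$. At a general point of $W$ the summand has a nonzero stalk in degree $-\dim W$. Proposition \ref{stalk} gives
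$$-\dim W\le1-k-\dim\Sigma.$$
This forces $k=1$ and $\dim W=\dim\Sigma$. Thus $W$ is an irreducible component of some $\overline\Sigma_\lambda$.

Conversely, let $W$ be such a component and let $u=(E,Z)$ be a general point of it. Summands whose support strictly contains $W$ have no stalk at $u$ in degree $-\dim W$. The local system attached to $W$ is therefore the restriction of $\cH^{-\dim W}(K)$ to a dense open subset of $W$.

The fibre $g^{-1}(u)$ consists of all subsheaves of $E$ whose quotient has cycle $Z$. These are $\mu$-stable, so they are smooth points of $M_n$. By \S\ref{sec:quot}, the fibre is irreducible of dimension $f=r|\lambda|-s(\lambda)$. By Lemma \ref{closure}, $\dim W=d_n-2f$. Hence
$$\cH^{-\dim W}(K)_u=H^{2f}\big(g^{-1}(u)\big)=\bQ(-f).$$
The fundamental class of the fibre trivializes this local system.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
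Take cohomology in Theorem \ref{decomp} and apply Lemma \ref{closure}. With $\ell=|\lambda|$ we have
$$r\ell-s(\lambda)=(r-1)\ell+\big(\ell-s(\lambda)\big).$$
Summing over the partitions of $\ell$ by means of \eqref{GS} gives Theorem \ref{thm2}. G\"ottsche's formula \cite{Got} reads
$$\sum_\ell\IP(S^{[\ell]})t^\ell=\prod_{k\ge1}\prod_{i=0}^4\big(1-y^{2k-2+i}t^k\big)^{-(-1)^ib_i(S)}.$$
Substituting $y^{2r-2}t$ for $t$ in it, we obtain Theorem \ref{thm1}.
\end{proof}

\section{Monotonicity of Betti numbers}\label{mono}
\subsection{Tautological classes}
Let $\cE$ be the universal sheaf on $\fN_n\times S$. For $\gamma\in H^j(S)$ put
$$\tau_k(\gamma)=\int_S\gamma\cdot\ch_k(\cE)\in H^{2k+j-4}(\fN_n).$$
Let $\bD$ be the free graded commutative algebra on symbols $\tau_k(\gamma)$ of positive degree, linear in $\gamma$. We give the space of symbols with fixed $k$ and $j$ the Hodge structure $H^j(S)(2-k)$. Then the part of $\bD$ of degree $i$ is pure of weight $i$. For each $n$, evaluation is a morphism of algebras and of mixed Hodge structures
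$$\rho_n:\bD\to H^*(\fN_n).$$

\begin{proposition}\label{taut}
The map $\rho_n$ is surjective. In particular, $H^*(\fN_n)$ is pure.
\end{proposition}

\begin{proof}
We first show that $\bD$ surjects onto the cohomology of the smooth projective scheme $Y=Y_m$ of \S\ref{sec:pairs}. The universal pairs define a perfect complex $C$ on $Y\times Y$ whose fibre at $((F,\sigma),(F',\sigma'))$ is
$$\Cone\Big(\RHom(F,F')\oplus\bC\to H^0(F'(m))\Big)[-1],\qquad(\phi,a)\mapsto\phi\sigma-a\sigma'.$$
By \eqref{ext2}, it is represented by a map of vector bundles $V_0\to V_1$ in degrees $0$ and $1$. Its rank is $\chi_n+1-\nu=1-\dim Y$.

Let us find where this map fails to be injective. Suppose that $\phi\sigma=a\sigma'$ with $(\phi,a)\ne0$. Then $\phi\ne0$, and its image has the same slope as $F$. If $a=0$, then $\ker\phi$ is a subsheaf of the same slope and smaller rank containing $\sigma$, which contradicts stability. So $a\ne0$. The image of $\phi$ then contains $\sigma'$ and must have rank $r$. Hence $\phi$ is injective, and it is an isomorphism because $F$ and $F'$ have the same Hilbert polynomial.

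The degeneracy locus is therefore the diagonal, which has the expected codimension $\rk V_1-\rk V_0+1=\dim Y$. By the Thom--Porteous formula \cite[Theorem 14.4]{Ful}, $c_{\dim Y}(-C)$ is a combination of the diagonals of the components of $Y$ with positive coefficients. As a correspondence, it acts invertibly on $H^*(Y)$. By Grothendieck--Riemann--Roch, it lies in the image of $\bD\otimes\bD$. Thus $\bD\to H^*(Y)$ is surjective.

Now let $m$ grow. Consider the complement of $Y_m$ in the vector bundle of all pairs over $\fN_n$. It consists of the $(F,\sigma)$ with $\sigma\in H^0(F'(m))$, where $F'$ is zero or a saturated subsheaf of the same slope and smaller rank. The inclusions $F'\subset F$ form a finite type stack that does not depend on $m$. For large $m$, the subspace $H^0(F'(m))$ has codimension $\chi((F/F')(m))$ in $H^0(F(m))$, and this tends to infinity uniformly. So the codimension of the complement tends to infinity. In any fixed degree, $H^*(\fN_n)\to H^*(Y_m)$ is therefore an isomorphism for large $m$.
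\end{proof}

\subsection{Elementary modifications}
Fix a point $x\in S$ and let $\cE_x$ be the derived restriction of $\cE$ to $\fN_n\times\{x\}$. The Chern classes $c_j(-\cE_x^\vee)$ are universal polynomials in the classes $\ch_k(\cE_x)=\tau_k(\pt)$. Let $\theta_j\in\bD$ be these polynomials, so that $\theta_0=1$.

Define an algebra homomorphism $\varphi:\bD\to\bD[\xi]$, where $\xi$ has type $(1,1)$, by
$$\varphi(\tau_k(1))=\tau_k(1)-\frac{\xi^{k-2}}{(k-2)!}\quad(k\ge3),\qquad
\varphi(\tau_k(\gamma))=\tau_k(\gamma)\quad(\deg\gamma>0).$$
Let $T:\bD\to\bD$ be the composite of $\varphi$ with the $\bD$-linear map $\xi^j\mapsto\theta_j$. It preserves degrees and Hodge structures.

\begin{lemma}\label{unip}
The map $T$ is bijective and commutes with multiplication by $\tau_1(\pt)$.
\end{lemma}

\begin{proof}
By construction, $T$ is linear over the subalgebra generated by the $\tau_k(\gamma)$ with $\deg\gamma>0$. This subalgebra contains $\tau_1(\pt)$ and all $\theta_j$. If a monomial $a$ has $p$ factors of the form $\tau_k(1)$, then $Ta-a$ is a combination of monomials with fewer than $p$ such factors. So $T$ is unipotent in each degree.
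\end{proof}

\begin{proposition}\label{relations}
We have $T(\ker\rho_{n+1})\subset\ker\rho_n$.
\end{proposition}

\begin{proof}
Torsion free sheaves on $S$ have projective dimension at most one. Hence there is a resolution $0\to\mathcal A\to\mathcal B\to\cE\to0$ by vector bundles on $\fN_n\times S$. Let $p:\bP(\mathcal B_x)\to\fN_n$ be the bundle of one-dimensional quotients, and put $\xi=c_1(\cO(1))$. Let $P\subset\bP(\mathcal B_x)$ be the zero locus of the composite $\mathcal A_x\to\mathcal B_x\to\cO(1)$, and let $e$ be the Euler class of $\mathcal A_x^\vee(1)$. Since $\rk\mathcal B-\rk\mathcal A=r$, the projective bundle formula gives
\begin{equation}\label{segre}
p_*\big(e\,\xi^{r-1+j}\big)=\big[c(\mathcal A_x^\vee)/c(\mathcal B_x^\vee)\big]_j=\rho_n(\theta_j).
\end{equation}

On $P\times S$ there is a surjection $\cE\to\cO(1)\boxtimes\cO_x$. Its kernel is a flat family of $\mu$-semistable sheaves with second Chern class $n+1$, so it defines a morphism $f:P\to\fN_{n+1}$. The Chern character of the kernel is $\ch(\cE)-\exp(\xi)\cdot\pt$. Therefore, for $a\in\bD$, the class $f^*\rho_{n+1}(a)$ is the restriction to $P$ of the class $\alpha\in H^*(\bP(\mathcal B_x))$ obtained by evaluating $\varphi(a)$.

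Suppose that $\rho_{n+1}(a)=0$. Then $\alpha$ vanishes on $P$. The class $e$ comes from cohomology with supports in $P$, so $e\,\alpha=0$. By \eqref{segre},
$$\rho_n(Ta)=p_*\big(e\,\xi^{r-1}\alpha\big)=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Propositions \ref{taut} and \ref{relations}, $T$ induces a morphism of pure Hodge structures $H^*(\fN_{n+1})\to H^*(\fN_n)$. By Lemma \ref{unip}, it is surjective and commutes with $\tau_1(\pt)$.

On each fibre $B\bC^*$ of $\fN_n\to\overline\fN_n$, the class $\tau_1(\pt)=c_1(\cE_x)$ restricts to $r$ times a generator. The Leray--Hirsch theorem gives
$$H^*(\overline\fN_n)\simeq H^*(\fN_n)\big/\big(\tau_1(\pt)\big).$$
Passing to these quotients yields the required surjection. In the coprime case, $\overline\fN_n$ is the smooth projective moduli space of stable sheaves.
\end{proof}

\begin{remark}
When strictly semistable sheaves exist, Theorem \ref{thm3} is a statement about the stack. For the singular spaces, Theorem \ref{thm2} implies the shifted inequality
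$$\dim\IH^i(M_n)\le\dim\IH^{i+2r-2}(M_{n+1}),$$
because $b_j(S^{[\ell]})\le b_j(S^{[\ell+1]})$. The unshifted inequality for $\IH^i(M_n)$ is not proved here in the non-coprime case.
\end{remark}

\section{Explicit results for Hirzebruch surfaces}\label{explicit}
Let $S$ be a Hirzebruch surface and let $Q=\cO_S$. Let $H$ be suitable, that is, sufficiently close to the fibre class in terms of $n$. Then $d_n=2rn-r^2+1$, and there are no stable sheaves for $n<r$. Theorem \ref{thm1} becomes
\begin{equation}\label{hirz}
\sum_n\IP(U_n)t^n=\sum_n\IP(M_n)t^n\cdot\prod_{k\ge1}(1-y^{2rk-2}t^k)(1-y^{2rk}t^k)^2(1-y^{2rk+2}t^k).
\end{equation}
The polynomials $\IP(M_n)$ in ranks two and three are computed in \cite[\S5]{MM}. Below we list $b_i=\dim\IH^i(U_n)$ for $i\le d_n$. The odd ones vanish, and the rest follow from Poincar\'e duality.

\subsection{Rank 2}
By \cite{MM}, the even intersection Betti numbers of $M_2$ are $1,2,3,3,2,1$, and those of $M_3$ begin with $1,3,8,16,20$. Formula \eqref{hirz} gives
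$$\IP(U_2)=\IP(M_2),\qquad\IP(U_3)=\IP(M_3)-y^2(1+y^2)^2\IP(M_2).$$
Continuing in this way, we obtain Table \ref{t2}.

\begin{table}[h]
\begin{tabular}{c|rrrrrrrrr}
$n$&$b_0$&$b_2$&$b_4$&$b_6$&$b_8$&$b_{10}$&$b_{12}$&$b_{14}$&$b_{16}$\\\hline
2&1&2&3\\
3&1&2&4&8&9\\
4&1&2&5&10&18&26&32\\
5&1&2&5&10&19&34&52&73&84
\end{tabular}
\vspace{.2cm}
\caption{Uhlenbeck spaces of $SU(2)$ instantons of charge $n$.}\label{t2}
\end{table}

\subsection{Rank 3}
Here the first nonempty space is $U_3$, and \eqref{hirz} gives
$$\IP(U_3)=\IP(M_3),\qquad\IP(U_4)=\IP(M_4)-y^4(1+y^2)^2\IP(M_3).$$
The results for $n\le5$ are in Table \ref{t3}.

\begin{table}[h]
\begin{tabular}{c|rrrrrrrrrrrr}
$n$&$b_0$&$b_2$&$b_4$&$b_6$&$b_8$&$b_{10}$&$b_{12}$&$b_{14}$&$b_{16}$&$b_{18}$&$b_{20}$&$b_{22}$\\\hline
3&1&2&5&8&9&10\\
4&1&3&8&17&34&53&74&86&93\\
5&1&3&9&20&44&85&149&238&342&441&508&532
\end{tabular}
\vspace{.2cm}
\caption{Uhlenbeck spaces of $SU(3)$ instantons of charge $n$.}\label{t3}
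\end{table}

\end{document}
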